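\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Noisy Power Method:\\ A Short Proof via Orthogonal Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hardt and Price (NIPS 2014) that the
power method still converges when each product $AX$ is replaced by an
adversarially perturbed product $AX+G$. Earlier proofs push a whole subspace
forward through the iteration. We look instead at one vector $y$ orthogonal to
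the new iterate. For such a vector the update reads $X^\top Ay=-G^\top y$, and
comparing the norms of the two sides gives the contraction in one line. No
min-max formula, matrix inverse or rank condition is needed. We recover both
forms of the result in full.

{\bf Arbitrary initialization.} Under the original noise conditions, the tangent
of the angle to the dominant subspace is at most $\eps$ after
$(5/\gamma)\ln(\tan\theta_0/\eps)$ steps, where $\gamma$ is the relative gap and
$\theta_0$ is the initial angle. The proof uses only elementary linear algebra.

{\bf Random initialization.} A standard Gaussian estimate then gives the
guarantee for a random start, with a slightly better failure probability.
\end{abstract}

\section{Introduction}

Many algorithms for principal component analysis can multiply by their input
matrix only approximately. The error may come from sampling a data stream, from
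unobserved entries, or from noise added to protect privacy. Hardt and
Price~\cite{HP14} showed that one convergence theorem for the \emph{noisy power
method} of Figure~\ref{fig:npm} covers these situations. This paper gives a
simpler proof of that theorem.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\textbf{Input:} A symmetric $A\in\R^{d\times d}$ and a matrix
$X_0\in\R^{d\times p}$ with orthonormal columns

\smallskip
For $\ell=1,\dots,L$:

\quad (a) Receive $AX_{\ell-1}+G_\ell$, where $G_\ell$ may depend on the entire
past.

\quad (b) Factor it as $X_\ell R_\ell$, where $X_\ell\in\R^{d\times p}$ has
orthonormal columns.

\smallskip
\textbf{Output:} $X_L$
\end{minipage}}
\caption{The noisy power method. The factor $R_\ell$ may be singular.}
\label{fig:npm}
\end{figure}

Throughout, $\sigma_1\ge\dots\ge\sigma_d$ are the singular values of $A$, and
$\norm{\cdot}$ is the Euclidean or spectral norm. We fix $k\le p$ with $k<d$ and
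$\sigma_k>\sigma_{k+1}$, and put $\gamma=1-\sigma_{k+1}/\sigma_k$. The columns of
$U\in\R^{d\times k}$ are orthonormal eigenvectors for the $k$ eigenvalues of
largest absolute value. The remaining eigenvectors form
$V\in\R^{d\times(d-k)}$.

The main theorem, which allows an arbitrary $X_0$, is
Theorem~\ref{thm:main} below. Applications usually invoke the following version
for a random $X_0$.

\begin{corollary}\label{cor:random}
Let $X_0$ span a uniformly random $p$-dimensional subspace, and let $\tau\ge1$
and $0<\eps<1/2$. Assume that every perturbation satisfies
\[
5\norm{G_\ell}\le\eps(\sigma_k-\sigma_{k+1})
\quad\text{and}\quad
5\norm{U^\top G_\ell}\le(\sigma_k-\sigma_{k+1})
\frac{\sqrt p-\sqrt{k-1}}{\tau\sqrt d}\,.
\]
Then, with probability at least $1-\tau^{-(p+1-k)}$, we have
$\norm{(I-X_LX_L^\top)U}\le\eps$ for all $L\ge(5/\gamma)\ln(6\tau d/\eps)$.
\end{corollary}

This is Corollary~1.1 of~\cite{HP14} with explicit constants. The failure
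probability there is $\tau^{-\Omega(p+1-k)}+e^{-\Omega(d)}$.

To see the idea, note what has to be shown about the range of $X_\ell$. It should
\emph{contain some} $k$-dimensional subspace close to $U$. A direct proof must
select such a subspace and follow it through a noisy step. An equivalent goal is
that \emph{every} vector $y$ orthogonal to $X_\ell$ is nearly orthogonal to $U$.
This can be checked one vector at a time, and the value of $p$ plays no role.
For such a vector,
\begin{equation}\label{eq:key}
X_{\ell-1}^\top Ay=-G_\ell^\top y .
\end{equation}
Thus $Ay$ is almost orthogonal to the previous iterate, so by induction its
$U$-component is small relative to its $V$-component. Since multiplication by $A$
favors the $U$-component, the same ratio is smaller still for $y$.

\subsection{Related Work}

\paragraph{Analyses of the noisy power method.}
The closest work is~\cite{HP14}. The theorem is theirs, as is the plan of
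contracting the tangent of the largest principal angle in the presence of noise.
Their proof writes this tangent as a min-max over rank-$k$ projections and
bounds the resulting quotient. It then turns the bound into a contraction by two
weighted-mean arguments, and checks separately that the cosine stays large enough
for the step to be repeated. We replace these steps by identity~\eqref{eq:key}
and a single induction.

Hardt and Roth~\cite{HR13} had treated $p=1$, and Chen, Gily\'en and de
Wolf~\cite{CGW24} include a short proof for one vector. For $p=k$,
Hardt~\cite{Har14} proves local convergence at a rate of the form
$(\sigma_{k+1}+\Delta)/(\sigma_k-\Delta)$, which is also the form of our rate.
His proof tracks the matrix $V^\top X_\ell(U^\top X_\ell)^{-1}$ and must verify
that the inverse exists. Balcan, Du, Wang and Yu~\cite{BDWY16} use a
pseudoinverse version of this matrix to exploit larger gaps. Agui\'e, Even and
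Massouli\'e~\cite{AEM26} use the same matrix to analyze a variant with momentum.

\paragraph{Numerical analysis.}
Passing to orthogonal complements is a classical idea. Without noise, the
complements of the iterates undergo inverse iteration with the adjoint, a duality
used to explain the QR algorithm~\cite{PP73,Wat82}. Identity~\eqref{eq:key} is a
noisy form of that duality. Projecting a residual equation onto a complement is
also the starting point of the Davis--Kahan theorems~\cite{DK70}, and our
induction can be read as an invariant cone argument of the kind used in
hyperbolic dynamics~\cite{KH95}. We do not know of an earlier proof of the
Hardt--Price theorem along these lines.

\paragraph{Random matrices.}
The only outside results we need are two facts about Gaussians, which are stated
in Appendix~\ref{app} and used only for the random start. The main one is a bound
of Chen and Dongarra~\cite{CD05}. It takes the place of the Rudelson--Vershynin
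theorem invoked in~\cite{HP14}.

\subsection{Open Questions}

Hardt and Price conjectured a version of their theorem with the gap
$\sigma_k-\sigma_{p+1}$, and another with no gap at all. Partial results on both
appear in~\cite{BDWY16}. Our argument splits the spectrum at a single index and
does not address these conjectures. It would be interesting to know whether
identity~\eqref{eq:key} helps with them, or whether it shortens the analysis with
momentum in~\cite{AEM26}.

\section{Convergence of the noisy power method}

We measure progress by one angle. We write $y\perp X$ when $X^\top y=0$.

\begin{definition}[Largest principal angle]
For $X\in\R^{d\times p}$ with orthonormal columns, the angle
$\theta_k(U,X)\in[0,\pi/2]$ is given by either of the equations
\[
\cos\theta_k(U,X)=\min_{\norm{v}=1}\norm{X^\top Uv},
\qquad
\sin\theta_k(U,X)=\norm{(I-XX^\top)U}.
\]
We abbreviate $\theta_\ell=\theta_k(U,X_\ell)$ for the iterates
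$\ell=0,1,2,\dots$
\end{definition}

The two equations agree by Pythagoras. They are the standard description of the
$k$-th principal angle between the ranges of $U$ and $X$~\cite{BG73}, which is
the angle used in~\cite{HP14}.

\subsection{Convergence argument}

All we use about the symmetric matrix $A$ is that, for every $y\in\R^d$,
\begin{equation}\label{eq:A}
\norm{U^\top Ay}\ge\sigma_k\norm{U^\top y}
\quad\text{and}\quad
\norm{V^\top Ay}\le\sigma_{k+1}\norm{V^\top y}.
\end{equation}
For an angle $0\le\phi<\pi/2$ and a vector $w\in\R^d$, put
\[
f_\phi(w)=\cos\phi\,\norm{U^\top w}-\sin\phi\,\norm{V^\top w}.
\]

\begin{claim}\label{claim:angle}
We have $\theta_k(U,X)\le\phi$ if and only if $f_\phi(y)\le0$ for all
$y\perp X$. In that case $f_\phi(w)\le\norm{X^\top w}$ for all $w\in\R^d$.
\end{claim}

\begin{proof}
By transposition, $\sin\theta_k(U,X)=\norm{U^\top(I-XX^\top)}$. This is at most
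$\sin\phi$ exactly when $\norm{U^\top y}\le\sin\phi$ for all unit $y\perp X$.
Since $\norm{U^\top y}^2+\norm{V^\top y}^2=1$, the last inequality is equivalent
to $f_\phi(y)\le0$. For the second statement, write $w=y+z$ with $z=XX^\top w$
and $y\perp X$. The triangle and Cauchy--Schwarz inequalities give
\[
f_\phi(w)\le f_\phi(y)+\cos\phi\,\norm{U^\top z}+\sin\phi\,\norm{V^\top z}
\le\norm{z}=\norm{X^\top w}.\qedhere
\]
\end{proof}

The next lemma says that, between a starting angle $\beta$ and a target angle
$\alpha$, the noise can do no more than lower $\sigma_k$ and raise
$\sigma_{k+1}$.

\begin{lemma}\label{lem:contract}
Let $0<\alpha\le\beta<\pi/2$ with $\theta_0\le\beta$, and let $\mu,\nu\ge0$ with
$\mu+\nu<\sigma_k-\sigma_{k+1}$. Assume that in every step
\[
\norm{U^\top G_\ell}\le\mu\cos\beta
\quad\text{and}\quad
\norm{V^\top G_\ell}\le\nu\sin\alpha .
\]
Then, for all $\ell\ge0$,
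\[
\tan\theta_\ell\le\max\{\tan\alpha,\ \rho^\ell\tan\beta\},
\qquad\text{where}\quad
\rho=\frac{\sigma_{k+1}+\nu}{\sigma_k-\mu}<1 .
\]
\end{lemma}

\begin{proof}
Define $\phi_\ell\in[\alpha,\beta]$ by
$\tan\phi_\ell=\max\{\tan\alpha,\rho^\ell\tan\beta\}$. We show
$\theta_\ell\le\phi_\ell$ by induction, starting from
$\theta_0\le\beta=\phi_0$. For $\ell\ge1$, write $X=X_{\ell-1}$, $G=G_\ell$ and
$\phi=\phi_{\ell-1}$.

Take any $y\perp X_\ell$, and put $a=\cos\phi\,\norm{U^\top y}$ and
$b=\sin\phi\,\norm{V^\top y}$. Since $AX+G=X_\ell R_\ell$, we have
$(AX+G)^\top y=0$, which is~\eqref{eq:key}. Hence
\[
\boxed{\ \sigma_k a-\sigma_{k+1}b\ \le\ f_\phi(Ay)\ \le\ \norm{X^\top Ay}
\ =\ \norm{G^\top y}\ \le\ \mu a+\nu b .\ }
\]
The first inequality is~\eqref{eq:A}. The second is Claim~\ref{claim:angle} with
the induction hypothesis. The last follows from
$G^\top y=(U^\top G)^\top U^\top y+(V^\top G)^\top V^\top y$ and
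$\alpha\le\phi\le\beta$.

Rearranging gives $a\le\rho b$, that is,
$\norm{U^\top y}\le\rho\tan\phi\,\norm{V^\top y}$. As
$\rho\tan\phi\le\tan\phi_\ell$, we get $f_{\phi_\ell}(y)\le0$. So
$\theta_\ell\le\phi_\ell$ by Claim~\ref{claim:angle}.
\end{proof}

The theorem of Hardt and Price, which they state for $\eps<1/2$, is now a choice
of parameters.

\begin{theorem}[Hardt and Price~\cite{HP14}]\label{thm:main}
Let $0<\eps\le1$ and $\theta_0<\pi/2$. Assume that in every step
\[
5\norm{U^\top G_\ell}\le(\sigma_k-\sigma_{k+1})\cos\theta_0
\quad\text{and}\quad
5\norm{G_\ell}\le\eps(\sigma_k-\sigma_{k+1}).
\]
Then $\tan\theta_\ell\le\max\{\eps,(1-\gamma/5)^\ell\tan\theta_0\}$ for all
$\ell\ge0$. In particular, $\tan\theta_\ell\le\eps$ for all
$\ell\ge(5/\gamma)\ln(\tan\theta_0/\eps)$.
\end{theorem}

\begin{proof}
Let $\delta=(\sigma_k-\sigma_{k+1})/5$, $\alpha=\arctan\eps$ and
$\beta=\max\{\alpha,\theta_0\}$. Because $\cos\alpha\ge1/2$, we have
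$\eps\le2\sin\alpha$ and $\cos\theta_0\le2\cos\beta$. So
Lemma~\ref{lem:contract} applies with $\mu=\nu=2\delta$, and its rate is
$\rho=1-\delta/(\sigma_k-2\delta)\le1-\gamma/5\le e^{-\gamma/5}$.
\end{proof}

The cases $\gamma=0$ and $\theta_0=\pi/2$, which we excluded, are those in which
the bound on the number of steps is infinite.

\subsection{Random initialization}

It remains to bound the initial angle of a random subspace.

\begin{lemma}\label{lem:init}
Let $X$ span a uniformly random $p$-dimensional subspace of $\R^d$, let
$\tau\ge1$, and put
\[
c=\frac{\sqrt p-\sqrt{k-1}}{3\tau\sqrt d}\,.
\]
Then $\cos\theta_k(U,X)\ge c$ with probability at least $1-\tau^{-(p+1-k)}$.
\end{lemma}

\begin{proof}
Let $Z$ be a $d\times p$ standard Gaussian matrix with polar decomposition
$Z=XS$, where $S=(Z^\top Z)^{1/2}$. For every orthogonal $O$, the matrix
$OZ=(OX)S$ has the same law as $Z$. So $X$ is uniformly distributed and
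independent of $S$, and we may use it as our random basis.

Write $\theta=\theta_k(U,X)$. As functions of $X$, choose unit vectors $v,w$ with
$X^\top Uv=(\cos\theta)\,w$. The smallest singular value of the $k\times p$
standard Gaussian matrix $U^\top Z$ then satisfies
\[
\sigma_{\min}(U^\top Z)\le\norm{Z^\top Uv}=\cos\theta\,\norm{Sw}.
\]
For a fixed unit vector $w$, the variable $\norm{Sw}^2=\norm{Zw}^2$ has the
$\chi^2_d$ distribution. By independence, $\norm{Sw}^2$ has this distribution
given $X$ as well, so it is at most $d$ with conditional probability at least
$1/2$ (Lemma~\ref{lem:median}). With $m=p+1-k$, Lemma~\ref{lem:gauss} gives
\[
\Pr\{\cos\theta\le c\}
\le2\Pr\{\sigma_{\min}(U^\top Z)\le c\sqrt d\}
\le\frac{2}{\sqrt{2\pi m}}\left(\frac{ec\sqrt{dp}}{m}\right)^{m}.
\]
Finally, $\sqrt p\,(\sqrt p-\sqrt{k-1})\le m$, so $c\sqrt{dp}\le m/(3\tau)$ and
the right side is at most $\tau^{-m}$.
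\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $\delta=(\sigma_k-\sigma_{k+1})/5$, $\alpha=\arcsin\eps$ and
$\beta=\arccos c$, with $c$ as in Lemma~\ref{lem:init}. Since $\eps<1/2$ and
$c\le1/3$, we have $\alpha\le\beta$. With the stated probability,
$\theta_0\le\beta$. On this event Lemma~\ref{lem:contract} applies with
$\mu=3\delta$ and $\nu=\delta$, and its rate is
$\rho=1-\delta/(\sigma_k-3\delta)\le e^{-\gamma/5}$.

From $\sqrt p-\sqrt{k-1}\ge1/(2\sqrt d)$ we get $\tan\beta\le1/c\le6\tau d$. So
$\rho^L\tan\beta\le\eps\le\tan\alpha$ whenever
$L\ge(5/\gamma)\ln(6\tau d/\eps)$. For such $L$ we conclude that
$\norm{(I-X_LX_L^\top)U}=\sin\theta_L\le\sin\alpha=\eps$.
\end{proof}

\begin{thebibliography}{BDWY16}

\bibitem[AEM26]{AEM26}
P.~Agui\'e, M.~Even, and L.~Massouli\'e.
Improved analysis of the accelerated noisy power method with applications to
decentralized PCA. arXiv:2602.03682, 2026.

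\bibitem[BDWY16]{BDWY16}
M.-F.~Balcan, S.~S.~Du, Y.~Wang, and A.~W.~Yu.
An improved gap-dependency analysis of the noisy power method.
In \emph{COLT}, 2016. arXiv:1602.07046.

\bibitem[BG73]{BG73}
\AA.~Bj\"orck and G.~H.~Golub.
Numerical methods for computing angles between linear subspaces.
\emph{Math. Comp.}, 27:579--594, 1973.

\bibitem[CD05]{CD05}
Z.~Chen and J.~J.~Dongarra.
Condition numbers of Gaussian random matrices.
\emph{SIAM J. Matrix Anal. Appl.}, 27:603--620, 2005. arXiv:0810.0800.

\bibitem[CGW24]{CGW24}
Y.~Chen, A.~Gily\'en, and R.~de~Wolf.
A quantum speed-up for approximating the top eigenvectors of a matrix.
arXiv:2405.14765, 2024.

\bibitem[CR86]{CR86}
J.~Chen and H.~Rubin.
Bounds for the difference between median and mean of gamma and Poisson
distributions. \emph{Statist. Probab. Lett.}, 4:281--283, 1986.

\bibitem[DK70]{DK70}
C.~Davis and W.~M.~Kahan.
The rotation of eigenvectors by a perturbation.~III.
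\emph{SIAM J. Numer. Anal.}, 7:1--46, 1970.

\bibitem[Har14]{Har14}
M.~Hardt.
Understanding alternating minimization for matrix completion.
In \emph{FOCS}, 2014. arXiv:1312.0925.

\bibitem[HMT11]{HMT11}
N.~Halko, P.-G.~Martinsson, and J.~A.~Tropp.
Finding structure with randomness: Probabilistic algorithms for constructing
approximate matrix decompositions. \emph{SIAM Review}, 53:217--288, 2011.

\bibitem[HP14]{HP14}
M.~Hardt and E.~Price.
The noisy power method: A meta algorithm with applications.
In \emph{NIPS}, 2014. arXiv:1311.2495.

\bibitem[HR13]{HR13}
M.~Hardt and A.~Roth.
Beyond worst-case analysis in private singular vector computation.
In \emph{STOC}, 2013. arXiv:1211.0975.

\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt.
\emph{Introduction to the Modern Theory of Dynamical Systems}.
Cambridge University Press, 1995.

\bibitem[PP73]{PP73}
B.~N.~Parlett and W.~G.~Poole.
A geometric theory for the QR, LU and power iterations.
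\emph{SIAM J. Numer. Anal.}, 10:389--412, 1973.

\bibitem[Wat82]{Wat82}
D.~S.~Watkins.
Understanding the QR algorithm.
\emph{SIAM Review}, 24:427--440, 1982.

\end{thebibliography}

\appendix

\section{Deferred Gaussian Estimates}\label{app}

The following two known facts are used only in Lemma~\ref{lem:init}.

\begin{lemma}[\cite{CR86}]\label{lem:median}
The median of the $\chi^2_d$ distribution is less than its mean $d$.
\end{lemma}

\begin{lemma}[\cite{CD05}; see also {\cite[Proposition~A.3]{HMT11}}]
\label{lem:gauss}
Let $N$ be a $k\times p$ matrix of independent standard Gaussians, where
$1\le k\le p$, and let $m=p+1-k$. For every $s>0$,
\[
\Pr\{\sigma_{\min}(N)\le s\}\le
\frac1{\sqrt{2\pi m}}\left(\frac{es\sqrt p}{m}\right)^{m}.
\]
\end{lemma}

\begin{proof}
For $k\ge2$, the proof of Lemma~4.1 in~\cite{CD05} bounds the probability by
$(s\sqrt p)^m/m!$. Now apply Stirling's inequality
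$\Gamma(x+1)\ge\sqrt{2\pi x}\,(x/e)^x$.

For $k=1$ we have $m=p$. The probability is at most $(2\pi)^{-p/2}$ times the
volume of a ball of radius $s$ in $\R^p$. By Stirling's inequality again, this is
\[
\frac{s^p}{2^{p/2}\,\Gamma(p/2+1)}
\le\frac{(s\sqrt{e/p})^p}{\sqrt{\pi p}}
\le\frac{(es/\sqrt p)^p}{\sqrt{2\pi p}}\,.\qedhere
\]
\end{proof}

\end{document}
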